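\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm-main}}
\newtheorem*{thmB}{Theorems \ref{thm-irred} and \ref{thm-red}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\Mp}{M^{\mathrm{pr}}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Kodaira dimension in rank zero]{The Kodaira dimension of moduli
spaces of one-dimensional sheaves on surfaces}
\author{Claude}
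\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth complex projective surface $S$ with an ample divisor $L$,
we study the moduli space of semistable sheaves supported on curves in
$|nL|$, for $n\gg0$. Its principal component compactifies the relative
Jacobian of $|nL|$. Suppose that $S$ is not ruled, and that $p_g(S)>0$
or $H_1(S,\ZZ)\neq0$. We prove that this component has Kodaira
dimension $\dim|nL|$, unless $K_S$ is numerically trivial, in which
case it has Kodaira dimension $0$. The proof bounds the canonical class
from below by a quotient of a Hodge bundle, and needs no information
about singularities. We also give a numerical condition under which
there is no other component. Its threshold is exact when $S$ contains
no smooth rational curve of negative self-intersection.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth, connected, complex projective surface with
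canonical class $K$ and a polarization $H$. For an ample divisor $L$
and an integer $\chi$, the moduli space $M(L,\chi)$ is a projective
scheme parametrizing $H$-semistable sheaves of pure dimension one with
Euler characteristic $\chi$ and Fitting support in $|L|$ \cite{Sim}. If
$L$ is very ample, the line bundles on smooth curves form an
irreducible open subset. We call its closure $\Mp(L,\chi)$ the
\emph{principal component}. The support morphism $\Mp(L,\chi)\to|L|$ is
an abelian fibration, so the Kodaira dimension of $\Mp(L,\chi)$ is at
most $\dim|L|$. (The Kodaira dimension $\kappa$ of a variety always
means that of a smooth projective model.)

In positive rank, moduli spaces of sheaves with large discriminant are
irreducible \cite{GL,OG}, and finding their Kodaira dimension is a
standard problem (\cite[Ch.~11]{HL}, \cite[Problem 1.1]{Ya3}). In rank
two, Li \cite{Li} proved that they are of general type for a large
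class of surfaces of general type with $p_g>0$, and Yamada \cite{Ya2}
treated certain elliptic surfaces. Less is known in rank zero. If
$K\cdot L<0$, then $\kappa(\Mp(nL,\chi))=-\infty$ for $n\gg 0$, for
elementary reasons. On K3 and abelian surfaces the stable locus is
symplectic \cite{Muk}, and on Enriques surfaces one finds Calabi--Yau
varieties \cite{Sa}. We know of no result for surfaces of positive
Kodaira dimension. The nearest analogue is the universal Jacobian over
$M_g$, whose Kodaira dimension is $3g-3$ for large $g$ \cite{FV,CKV}.
Irreducibility is also more delicate than in positive rank. Si and
Zhang prove it when $-K$ is nef \cite[Prop.~2.2]{SZ2}, extending
\cite{MS,Yu}, but they give an example in which it fails
asymptotically \cite{SZ1}.

\begin{ques}\label{ques}
For $n\gg0$, what is the Kodaira dimension of $\Mp(nL,\chi)$? When is
it the only component of $M(nL,\chi)$?
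\end{ques}

Our main result concerns the first part.

\begin{thmA}
Let $S$ be a surface which is not birationally ruled, and assume that
$p_g(S)>0$ or $H_1(S,\ZZ)\neq0$. Let $L$ be ample. For $n\gg0$, and for
all $H$ and $\chi$,
\[
\kappa\bigl(\Mp(nL,\chi)\bigr)=
\begin{cases}
0 & \text{if } K\equiv0,\\
\dim|nL| & \text{otherwise.}
\end{cases}
\]
In the second case the support morphism is the Iitaka fibration.
\end{thmA}

The surface need not be minimal. Thus the answer depends on the sign of
$K\cdot L$ and not on $\kappa(S)$: it is already maximal for a K3
surface blown up at one point. Theorem~\ref{thm-explicit} replaces
``$n\gg0$'' by two explicit conditions. Two cases remain open, because
our proof uses a $2$-form with values in a torsion line bundle. These
are the non-ruled surfaces with $p_g=0$ and $H_1(S,\ZZ)=0$, such as
those of Dolgachev and Barlow, and the ruled surfaces with
$K\cdot L\geq0$.

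For the second part of Question~\ref{ques}, write $x^+=\max(x,0)$. For
an effective $\mathbb{R}$-divisor $Z=\sum t_iC_i$, with the $C_i$
distinct integral curves, put
\[
\nu(Z)=\sum t_i^2\,(K\cdot C_i)^+ ,
\]
and let $\mu(L)$ be the supremum of $\nu(Z)$ over all effective
$\QQ$-divisors $Z\sim_\QQ L$.

\begin{thmB}
Let $S$ be any surface and let $L$ be ample.
\begin{enumerate}
\item If $\mu(L)<L^2$, then $M(nL,\chi)$ is irreducible for $n\gg0$.
\item If $\mu(L)>L^2$, and $S$ contains no smooth rational curve of
negative self-intersection, then the stable locus of $M(nL,\chi)$ has
dimension $\frac12(L^2+\mu(L))n^2+o(n^2)$, and $M(nL,\chi)$ is
reducible for $n\gg0$.
\end{enumerate}
\end{thmB}

The case $\mu(L)=0$ is the case of nef $-K$. Item (1) also applies to
every ample divisor on some surfaces of Kodaira dimension one
(Remark~\ref{rmk-ell}). We make no claim when $\mu(L)=L^2$.

\subsection{Detailed summary}

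The usual way to find the Kodaira dimension of a moduli space is to
compute its canonical class and to show that its singularities impose
no conditions on pluricanonical forms. Here the canonical class is the
pullback of $\OO(nK\cdot L)$ from $|nL|$, at least over the integral
curves. But the principal component may meet components of much larger
dimension, and its singularities seem out of reach. We prove instead an
inequality which holds on every birational model.

A $2$-form on $S$ maps the tangent bundle of a family of curves on $S$
into the Hodge bundle. This construction underlies Mukai's symplectic
form and the integrable systems of Donagi and Markman \cite{Muk,DM}. On
a K3 surface the map is generically an isomorphism. In general it has a
cokernel $\mc{Q}$, and we show that the canonical class is at least
$c_1(\mc{Q})$. If the Kodaira dimension is not maximal, the minimal
model program gives a rational fibration of $|nL|$ along whose fibers
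$\mc{Q}$ has degree at most zero. By Fujita's theorem, part of the
monodromy along these fibers is then unitary. But the monodromy group
of a fiber is normal in the full monodromy group, which acts
irreducibly on the vanishing cohomology. This leads to a contradiction.

Section~\ref{sec-hodge} introduces the Hodge bundles. The main result
of Section~\ref{sec-bound} is the inequality,
Proposition~\ref{prop-bound}. Stable reduction creates fractional
poles, and these are cancelled by an eigenvalue argument in the spirit
of the Reid--Tai criterion \cite{Reid}. Section~\ref{sec-mon} contains
the monodromy argument, and Section~\ref{sec-mmp} constructs the
fibration. The main theorem is proved in Section~\ref{sec-proof}.

Sections~\ref{sec-irred} and~\ref{sec-red} are independent of the
others. As in \cite{MS,SZ2}, irreducibility is deduced from a bound on
the fibers of the support morphism, for which we use Yuan's theorem
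\cite{Yu}. The new point is Lemma~\ref{lem-index}, which compares the
jump in fiber dimension with the codimension of the locus where it
occurs.

\section{Twisted Hodge bundles}\label{sec-hodge}

\begin{hyp}\label{hyp}
In Sections~\ref{sec-hodge}--\ref{sec-mmp}, $L$ is a very ample divisor
whose smooth members have genus $g\geq2$, $\tau$ is a torsion line
bundle on $S$ (possibly trivial), and $\sigma$ is a nonzero section of
$\omega_S\otimes\tau$.
\end{hyp}

\begin{notat}
Put $P=|L|$ and $N=\dim P$. Denote by $U\subset P$ the locus of smooth
curves, and by $h:J\to U$ the relative Picard scheme in degree
$\chi+g-1$. This is a dense open subset of $\Mp(L,\chi)$. Denote by
$\widetilde S\to S$ the connected cyclic \'etale cover defined by
$\tau$, and by $\mathbb{L}$ the local system of rank one with finite
monodromy such that $\tau=\mathbb{L}\otimes\OO_S$.
\end{notat}

\begin{defn}
A \emph{test family} over a normal variety $V$ is a flat projective
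family of connected nodal curves $\pi:\mc{C}\to V$, with a morphism
$u:\mc{C}\to S$ which maps a general fiber isomorphically onto a member
of $U$. Its \emph{Hodge bundles} are
\[
E=\pi_*\omega_\pi,\qquad E_\tau=\pi_*(\omega_\pi\otimes u^*\tau).
\]
\end{defn}

Note that $E_\tau$ is an eigensheaf, and so a direct summand, of the
Hodge bundle of the family of nodal curves
$\mc{C}\times_S\widetilde S\to V$.

\begin{lem}\label{lem-hodge}
Let $(\pi,u)$ be a test family over $V$.
\begin{enumerate}
\item The sheaf $E_\tau$ is locally free and commutes with base change.
\item If $V$ is a projective curve, then $\deg E_\tau=\deg E$.
\item Let $C_0$ be the fiber over a point of $V$, not necessarily
closed, with residue field $k$. Let a finite cyclic group $I$ act on
$C_0$ by $k$-automorphisms over $S$. Then each nontrivial character of
$I$ has the same multiplicity in $E\otimes k$ as in $E_\tau\otimes k$.
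\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\tau$ is nontrivial. A general fiber of
$\mc{C}\times_S\widetilde S\to V$ is an ample divisor on
$\widetilde S$, so it is connected. Since $V$ is normal, all geometric
fibers are connected, and they are reduced. So $u^*\tau^{-1}$ has no
sections on any fiber of $\pi$. By duality, $\omega_\pi\otimes u^*\tau$
has no $H^1$ on any fiber. This gives Item (1). Item (2) follows from
Grothendieck--Riemann--Roch, since $\tau$ is torsion and
$R^1\pi_*\omega_\pi=\OO_V$.

For Item (3), decompose the sheaves $R^iu_*\omega_{C_0}$ on $S_k$ into
eigensheaves for $I$. Tensoring with $\tau$ does not change their Euler
characteristics. So $H^0-H^1$ is the same virtual representation for
$\omega_{C_0}$ as for $\omega_{C_0}\otimes u^*\tau$. The group $H^1$ is
the trivial representation in the first case and zero in the second.
\end{proof}

\begin{lem}\label{lem-cover}
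There is a test family over a normal projective variety $P'$ such that
$\CC(P')$ is a finite Galois extension of $\CC(P)$, every fiber is a
stable map to $S$, and the generic fiber has a rational point.
\end{lem}

\begin{proof}
The closure of $U$ in the stack of stable maps to $S$ is a proper
Deligne--Mumford stack. It is therefore the image of a projective
variety under a generically finite morphism \cite[\S16.6]{LMB}.
Normalize this variety in a sufficiently large finite extension of its
function field.
\end{proof}

\section{A lower bound for the canonical class}\label{sec-bound}

Let $X$ be any normal variety birational to $J$. The generic fiber of
$h$ is geometrically integral, so $\CC(X)\otimes_{\CC(P)}\CC(P')$ is a
field, and it is Galois over $\CC(X)$. Let $\phi:X'\to X$ be the
normalization of $X$ in this field. In this section we delete closed
subsets of codimension at least two from $X$, and their preimages from
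$X'$, without changing notation. So we may assume that $X$ and $X'$ are
smooth and that $X'\to P'$ is a morphism. Let $\pi:\mc{C}\to X'$ be the
pullback of the family of Lemma~\ref{lem-cover}.

Where $\pi$ is smooth there is a natural surjection
$\Omega^2_{\mc{C}}\to\pi^*\Omega^1_{X'}\otimes\omega_\pi$. The variety
$\mc{C}$ is normal, and $\pi$ is smooth outside codimension two. So the
image of $u^*\sigma$ extends to a section of
$\pi^*\Omega^1_{X'}\otimes\omega_\pi\otimes u^*\tau$. This section is a
homomorphism
\[
a:T_{X'}\to E_\tau .
\]
At a general point, lying over $C\in U$, the map $a$ is up to sign the
composite of $dh$, the inclusion
$T_CP\subset H^0(C,\omega_C\otimes\omega_S^{-1})$, and multiplication
by $\sigma$. So $a$ has generic rank $N$. Its kernel is the tangent
space to the fiber of $h$, which is canonically $H^1(C,\OO_C)$. Denote
by $b$ the resulting isomorphism from the generic stalk of $\ker a$ to
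the generic stalk of $E^\vee=R^1\pi_*\OO_{\mc{C}}$. At the generic
point both $a$ and $b$ are defined over $\CC(X)$, so they are Galois
equivariant.

\begin{lem}\label{lem-b}
The map $b$ sends $\ker a$ into $E^\vee$.
\end{lem}

\begin{proof}
It suffices to work over the local ring $R'$ of a prime divisor of
$X'$. A derivation $\partial$ of $R'$ in $\ker a$ kills $\CC(P')$.
Since $\mc{C}_{R'}$ is pulled back from $P'$, the derivation $\partial$
lifts to a vector field $\widetilde\partial$ on $\mc{C}_{R'}$.

The generic fiber of $\mc{C}_{R'}$ has a rational point, so it carries
a line bundle representing the generic point of $J$. The scheme
$\mc{C}_{R'}$ has only singularities of type $A$. Hence for some $r>0$
the $r$-th power of this bundle extends to a line bundle on
$\mc{C}_{R'}$, with transition functions $f_{ij}$. Then $b(\partial)$
is the class of the cocycle
$\frac1r\,\widetilde\partial f_{ij}/f_{ij}$, which lies in
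$H^1(\mc{C}_{R'},\OO)$.
\end{proof}

\begin{notat}\label{notat-Q}
Denote by $\mc{F}\subset T_X$ the saturated subsheaf of vector fields
which kill $\CC(P)$. Denote by $\mc{G}\subset E_\tau$ the saturation of
the image of $a$, and put $\mc{Q}=E_\tau/\mc{G}$. We may assume that
$T_X/\mc{F}$ and $\mc{Q}$ are locally free.
\end{notat}

\begin{prop}\label{prop-bound}
The class $\phi^*K_X-c_1(E)+c_1(E_\tau)-c_1(\mc{Q})$ is represented by
an effective divisor on $X'$.
\end{prop}

\begin{proof}
The maps $b$ and $a$ give generic isomorphisms
\[
\phi^*\mc{F}\dashrightarrow E^\vee,\qquad
\phi^*(T_X/\mc{F})\dashrightarrow\mc{G}.
\]
The product of their determinants, $\det b\cdot\det a$, is a nonzero
rational section of a line bundle in the stated class. We show that it
has no poles.

Let $R'$ be the local ring of a prime divisor of $X'$, with uniformizer
$s$, and let $R$ be the local ring of its image in $X$, with
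uniformizer $t$. Let $m$ be the ramification index. The inertia group
$I$ is cyclic of order $m$. It acts trivially on $k=R'/sR'$, and by a
faithful character $\psi$ on $sR'/s^2R'$. Since the stack of stable
maps is separated, the action of $I$ on the generic fiber extends to
$\mc{C}_{R'}$, over $S$. So $I$ acts semilinearly on the stalks of $E$
and $E_\tau$, which we denote by the same letters.

Complete $t$ to a system of \'etale coordinates $t,x_2,\dots,x_l$ on
$X$, with dual vector fields $\partial_t,\partial_2,\dots,\partial_l$.
Then $s^{1-m}dt,dx_2,\dots,dx_l$ is a basis of $\Omega^1_{R'}$. So
$s^{m-1}\partial_t,\partial_2,\dots,\partial_l$ are derivations of
$R'$, and $a$ maps them into $\mc{G}$. Let $j$ be the least nonnegative
integer with $s^ja(\partial_t)\in\mc{G}$. Then $j\leq m-1$, and
$\det a$ has a pole of order at most $j$.

Next, every $\partial\in\mc{F}_R$ extends to a derivation of $R'$. This
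is clear if $m=1$. If $m>1$, then the valuation of $R$ is nontrivial on
$\CC(P)$, since otherwise $\phi$ would be \'etale there. So $\partial$
kills a function of nonzero valuation. This forces $\partial t\in tR$,
and the assertion follows. By Lemma~\ref{lem-b}, $b$ maps $\mc{F}_R$
into the $I$-invariant part of $E^\vee$. In particular $\det b$ is
regular, which finishes the proof if $j=0$.

Suppose that $j>0$. Since $a(\partial_t)$ is invariant, the image of
$s^ja(\partial_t)$ in $E_\tau\otimes k$ is a nonzero eigenvector for
the nontrivial character $\psi^j$. By Item (3) of
Lemma~\ref{lem-hodge}, this character occurs in $E\otimes k$. By
averaging we find an eigenvector $e\in E$ for $\psi^j$ which is part of
a basis of $E$. For $\partial\in\mc{F}_R$, the element
$\langle b(\partial),e\rangle$ of $R'$ transforms by $\psi^j$. If it is
nonzero, its valuation is congruent to $j$ modulo $m$, and so is at
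least $j$. Thus one row of the matrix of $b$ is divisible by $s^j$, and
the zero of $\det b$ cancels the pole of $\det a$.
\end{proof}

\section{Monodromy}\label{sec-mon}

Let $\HH$ be the local system on $U$ with fibers $H^1(C,\mathbb{L})$.
It is a summand of the cohomology of the curves
$C\times_S\widetilde S$, so it is semisimple \cite[\S4.2]{De}. Write
$\HH=\HH_0\oplus\HH_1$, where $\HH_0$ is the invariant part.

\begin{lem}\label{lem-irr}
\begin{enumerate}
\item The local system $\HH_1$ is irreducible or zero.
\item The classes of type $(1,0)$ in a fiber of $\HH_0$ form a space of
dimension at most $h^1(\omega_S\otimes\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of $U$ is the dual variety of $S$, an irreducible
hypersurface whose general point is a curve with one node. So
$\pi_1(U)$ is generated by the conjugates of one loop $\gamma$. This
loop acts by a Dehn twist supported in a ball of $S$, on which
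$\mathbb{L}$ is trivial. By the Picard--Lefschetz formula, $\gamma-1$
has rank at most one on $\HH$. It is nonzero on each nontrivial
irreducible summand, so there is at most one such summand.

The curves $C\times_S\widetilde S$, for $C\in P$, form a projective
bundle over $\widetilde S$. By the global invariant cycle theorem
\cite[\S4.1]{De}, $\HH_0$ is the image of $H^1(S,\mathbb{L})$. So its
classes of type $(1,0)$ come from $H^0(\Omega^1_S\otimes\tau)$. By
Hodge symmetry and Serre duality, this space has dimension
$h^1(\tau^{-1})=h^1(\omega_S\otimes\tau)$.
\end{proof}

\begin{defn}
Let $\Gamma$ be a smooth, connected, projective curve with a morphism
to $P$, and suppose that the preimage $\Gamma^\circ$ of $U$ is
nonempty. We call $\Gamma$ \emph{typical} if
\begin{enumerate}
\item the family of curves over $\Gamma^\circ$ is not isotrivial, and
\item the image of $\pi_1(\Gamma^\circ)$ has finite index in a normal
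subgroup $\Pi$ of $\pi_1(U)$.
\end{enumerate}
\end{defn}

A finite cover of a typical curve is typical.

We use the following theorem of Fujita \cite{Fu}; a detailed proof is
in \cite{CD}. Let $f$ be a family of connected nodal curves over
$\Gamma$ with smooth general fiber. Then
$f_*\omega_f=\mc{A}\oplus\mc{U}$, where $\mc{A}$ is ample or zero and
$\mc{U}$ is unitary flat. Where $f$ is smooth, $\mc{U}$ is spanned by
the largest local subsystem of $R^1f_*\CC$ consisting of classes of
type $(1,0)$. Taking eigensheaves, we get such a decomposition
$E_\tau=\mc{A}_\tau\oplus\mc{U}_\tau$ for every test family over
$\Gamma$.

\begin{prop}\label{prop-pos}
Given a test family over a smooth projective curve $\Gamma$, let
$\mc{Q}$ be a locally free quotient of $E_\tau$.
\begin{enumerate}
\item We have $\deg\mc{Q}\geq0$.
\item If $\Gamma$ is typical and $\rk\mc{Q}>h^1(\omega_S\otimes\tau)$,
then $\deg\mc{Q}>0$.
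\end{enumerate}
\end{prop}

\begin{proof}
Item (1) holds because $E_\tau$ is nef. In the situation of Item (2),
suppose that $\deg\mc{Q}=0$. A nef bundle of degree zero is semistable,
so $\mc{A}_\tau\to\mc{Q}$ vanishes, and
$\rk\mc{U}_\tau\geq\rk\mc{Q}$. By Item (2) of Lemma~\ref{lem-irr}, the
unitary local system which spans $\mc{U}_\tau$ is not contained in
$\HH_0$. Projecting to $\HH_1$, we find a nonzero vector with bounded
orbit under $\pi_1(\Gamma^\circ)$, and hence under $\Pi$.

Since $\Pi$ is normal, the vectors of $\HH_1$ with bounded $\Pi$-orbit
form a subspace stable under $\pi_1(U)$. By Item (1) of
Lemma~\ref{lem-irr}, this is all of $\HH_1$. So the monodromy group of
$\HH$ over $\Gamma^\circ$ is bounded.

This group preserves the Hermitian intersection form, and the fibers of
$E_\tau$ are maximal positive subspaces for that form. Such subspaces
form a bounded symmetric domain, in which a bounded group fixes a
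point. With that point as origin, the domain consists of the matrices
of operator norm less than one, and the group preserves the
Hilbert--Schmidt norm. Let $z$ be the period map of $E_\tau$. Then
$\|z\|^2$ is a single-valued bounded subharmonic function on the
punctured compact curve $\Gamma^\circ$. So it is constant, and since
$z$ is holomorphic, $z$ is constant.

Thus $E_\tau$ is spanned by a local subsystem of $\HH$ over
$\Gamma^\circ$, so that $E_\tau=\mc{U}_\tau$. By Item (2) of
Lemma~\ref{lem-hodge}, $\deg E=\deg E_\tau=0$. This is impossible,
since the Hodge bundle of a non-isotrivial family has positive degree.
\end{proof}

\section{Curves of nonpositive canonical degree}\label{sec-mmp}

\begin{prop}\label{prop-mmp}
Suppose that the moduli map $U\to M_g$ is generically finite and that
$\kappa(J)<N$. Then there is a projective variety $X$ over $P$, with
terminal singularities and birational to $J$ over $P$, with the
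following property. Given a closed subset $W\subset X$ of codimension
at least two and a divisor $W'\subset X$, there is an integral
projective curve $\Gamma\subset X-W$ such that
\begin{enumerate}
\item $\Gamma\not\subset W'$, and the normalization of $\Gamma$ is
typical, and
\item $K_X\cdot\Gamma\leq0$, with strict inequality if
$\kappa(J)=-\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth projective compactification of $J$ over $P$. Over $U$
it is its own good minimal model. By \cite[Thm.~1.1]{HX}, it has a good
minimal model $X$ over $P$. So $X$ is terminal, and there is a
contraction $f:X\to Y$, with $Y$ normal and birational over $P$, such
that $K_X\sim_\QQ f^*D$ for a $\QQ$-Cartier divisor $D$. In particular
$\kappa(J)=\kappa(Y,D)$, so $D$ is not big.

By Ambro's canonical bundle formula \cite[Thm.~0.2]{Am}, there is a klt
pair $(Y,\Delta)$ with $D\sim_\QQ K_Y+\Delta$. The class of $\Delta$ is
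the sum of the discriminant part, which is effective, and the moduli
part. On a suitable generically finite cover, the moduli part is the
determinant of the Hodge bundle. This is the pullback of an ample class
on the Satake compactification of $A_g$. By our hypothesis and the
Torelli theorem it is big. So $\Delta$ is big.

Apply \cite{BCHM} to a small $\QQ$-factorialization of $(Y,\Delta)$. If
$D$ is pseudo-effective, there is a log terminal model on which it is
semiample, and then $\kappa(J)\geq0$. Otherwise there is a Mori fiber
space. In both cases we get a birational contraction
$Y\dashrightarrow Y_1$ and a morphism $Y_1\to Z$ with connected fibers
of positive dimension. The transform of $D$ is numerically trivial on
the fibers in the first case, and negative on them in the second.

Let $F$ be a general fiber of $Y_1\to Z$, and let $B\subset F$ be a
general complete intersection curve of very ample divisors. Then $B$ is
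smooth, avoids any given subset of codimension at least two in $Y_1$,
and lies in no given divisor. The map $Y_1\dashrightarrow Y$ is an open
immersion outside codimension two. So we may regard $B$ as a curve in
$Y$. It satisfies $D\cdot B\leq0$, with strict inequality if
$\kappa(J)=-\infty$.

We claim that $B$ is typical. It passes through a general point of $U$,
so its family of curves is not isotrivial. Choose a common dense open
subset $U_1$ of $U$ and $Y_1$ which is a topological fiber bundle over
its image in $Z$. The image of $\pi_1(F\cap U_1)$ in $\pi_1(U_1)$ is
normal, and $\pi_1(U_1)\to\pi_1(U)$ is surjective. Finally,
$\pi_1(B\cap U_1)\to\pi_1(F\cap U_1)$ is surjective by the Lefschetz
theorem for quasi-projective varieties \cite[Part II]{GM}. This proves
the claim.

It remains to lift $B$ to $X$. We have $\dim W\leq N+g-2$. So the
fibers of $W\to Y$ have dimension at most $g-1$ outside a subset of
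codimension two in $Y$, and at most $g-2$ outside a divisor. For
general $B$, therefore, $W\cap f^{-1}(B)$ has dimension at most $g-1$.
The component $X_B$ of $f^{-1}(B)$ which dominates $B$ has dimension
$g+1$, and is not contained in $W'$. A general complete intersection
curve $\Gamma\subset X_B$ misses $W$, is not contained in $W'$, and is
finite over $B$. Since $K_X\cdot\Gamma$ is a positive multiple of
$D\cdot B$, this curve has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{thm}\label{thm-explicit}
Assume Hypothesis~\ref{hyp}, and suppose that $U\to M_g$ is generically
finite. Then $\kappa(\Mp(L,\chi))\geq0$. If moreover
\begin{equation}\label{eqn-h0}
h^0(\omega_S\otimes\tau(L))\geq h^0(\omega_S\otimes\tau)+h^0(L),
\end{equation}
then $\kappa(\Mp(L,\chi))=\dim|L|$.
\end{thm}

\begin{proof}
We know that $\kappa(J)\leq N$. Suppose that $\kappa(J)<N$, and apply
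Section~\ref{sec-bound} to the variety $X$ of
Proposition~\ref{prop-mmp}. Let $W$ be the subset deleted from $X$ in
that section, and let $W'$ contain the image of the effective divisor
of Proposition~\ref{prop-bound}. Take $\Gamma$ as in
Proposition~\ref{prop-mmp}, and let $\Gamma'$ be the normalization of a
curve in $X'$ lying over $\Gamma$. Then $\Gamma'$ is typical and
carries a test family. By Proposition~\ref{prop-bound} and
Lemma~\ref{lem-hodge},
\begin{equation}\label{eqn-chain}
0\ \geq\ \phi^*K_X\cdot\Gamma'\ \geq\ \deg\mc{Q}|_{\Gamma'} .
\end{equation}
If $\kappa(J)=-\infty$, the first inequality is strict, which
contradicts Item (1) of Proposition~\ref{prop-pos}. So
$\kappa(J)\geq0$.

By adjunction and Kodaira vanishing,
\[
\rk E_\tau=h^0(\omega_S\otimes\tau(L))-h^0(\omega_S\otimes\tau)
+h^1(\omega_S\otimes\tau).
\]
Also $\rk\mc{Q}=\rk E_\tau-h^0(L)+1$. So \eqref{eqn-h0} gives
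$\rk\mc{Q}>h^1(\omega_S\otimes\tau)$, and then \eqref{eqn-chain}
contradicts Item (2) of Proposition~\ref{prop-pos}.
\end{proof}

From now on $L$ is only assumed to be ample.

\begin{lem}\label{lem-upper}
Let $S$ be any surface and let $n\gg0$. If $K\cdot L=0$, then
$\kappa(\Mp(nL,\chi))\leq0$. If $K\cdot L<0$, then
$\kappa(\Mp(nL,\chi))=-\infty$.
\end{lem}

\begin{proof}
Let $P^\circ\subset|nL|$ be the locus of integral curves. Its
complement has codimension at least two, because the discriminant is
irreducible and, by Bertini's theorem, a general curve singular at a
given point is integral. Over $P^\circ$ the Hodge bundle $E$ fits into
an exact sequence
\[
0\to H^0(K)\otimes\OO\to H^0(K+nL)\otimes\OO(1)\to E
\to H^1(K)\otimes\OO\to0 .
\]
The relative Picard scheme is smooth and surjective over $P^\circ$. Its
canonical bundle is the pullback of
\[
\omega_{P^\circ}\otimes\det E=\OO\bigl(h^0(K+nL)-h^0(nL)\bigr)
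=\OO(nK\cdot L).
\]
An $m$-canonical form on a smooth projective model is regular on this
Picard scheme. Since the general fiber is proper, it descends to a
section of $\OO(mnK\cdot L)$ on $P^\circ$, and this extends to $|nL|$.
\end{proof}

\begin{lem}\label{lem-tau}
If $S$ is not birationally ruled, and $p_g>0$ or $H_1(S,\ZZ)\neq0$,
then $H^0(\omega_S\otimes\tau)\neq0$ for some torsion line bundle
$\tau$.
\end{lem}

\begin{proof}
We may assume that $S$ is minimal and that $p_g=0$. If the irregularity
$q$ is zero, there is a nontrivial torsion line bundle $\tau$. Then
$\chi(\tau^{-1})=1$ and $h^0(\tau^{-1})=0$, so
$h^0(\omega_S\otimes\tau)=h^2(\tau^{-1})>0$.

If $q>0$, then by \cite[Thm.~VI.13]{Be}, $S=(C_1\times C_2)/G$. Here
$C_1$ and $C_2$ are irrational curves, $G$ acts diagonally and freely,
$C_1/G$ is elliptic, and either $G$ is abelian or $C_2$ is elliptic. In
both cases $G$ has an eigenvector in $H^0(\omega_{C_2})$. Its wedge
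product with an invariant form on $C_1$ is a $2$-form on which $G$ acts
by a character. This is the required section.
\end{proof}

\begin{thm}\label{thm-main}
Let $S$ be a surface which is not birationally ruled, and assume that
$p_g(S)>0$ or $H_1(S,\ZZ)\neq0$. Let $L$ be ample. For $n\gg0$, and for
all $H$ and $\chi$, the Kodaira dimension of $\Mp(nL,\chi)$ is $0$ if
$K\equiv0$, and $\dim|nL|$ otherwise. In the second case the support
morphism is the Iitaka fibration.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-tau}, Hypothesis~\ref{hyp} holds for $nL$. We check
that the moduli map is generically finite. Let $C\in|nL|$ be smooth. A
tangent vector to $|nL|$ at $C$ with zero Kodaira--Spencer class lifts
to $H^0(T_S|_C)$. For $n\gg0$ we have $H^1(T_S(-nL))=0$, so it lifts to
a vector field on $S$. This field moves $C$ within its linear system,
so it is tangent to the stabilizer of $\OO_S(nL)$ in
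$\operatorname{Aut}(S)$. The stabilizer is a linear algebraic group,
and it is finite because $S$ is not ruled. So the vector is zero.

Thus $\kappa\geq0$ by Theorem~\ref{thm-explicit}. If $K\equiv0$, then
$\kappa=0$ by Lemma~\ref{lem-upper}. Otherwise $K\cdot L>0$, since $K$
is numerically equivalent to an effective divisor. Then
\[
h^0(\omega_S\otimes\tau(nL))-h^0(nL)=nK\cdot L
\]
for $n\gg0$, so \eqref{eqn-h0} holds for $nL$, and $\kappa=\dim|nL|$.
The pluricanonical maps contract the general fibers of the support
morphism, which are abelian varieties. These fibers are connected, so
the support morphism is the Iitaka fibration.
\end{proof}

\section{Irreducibility of $M(nL,\chi)$}\label{sec-irred}

In this section $S$ is any surface and $n\gg0$. Implied constants
depend only on $S$ and $L$. Write $\mu=\mu(L)$, and fix $c>0$ such that
$cL-K$ is ample. Then $\nu(Z)\leq c(L\cdot Z)^2$ for every effective
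$Z$, so $\mu$ is finite.

\begin{lem}\label{lem-index}
Let $Z\neq0$ be an effective divisor with $|nL-Z|\neq\emptyset$. There
is a number $\epsilon$ with $nL\cdot Z\leq\epsilon\leq n^2L^2$ such
that
\[
\nu(Z)\leq\frac{\mu}{L^2}\,\epsilon,\qquad
h^0(nL)-h^0(nL-Z)\geq\frac{\epsilon}{2}-O(n).
\]
\end{lem}

\begin{proof}
Let $A$ be the moving part of $|nL-Z|$, which is nef (possibly zero).
Write $nL\sim A+W$, where $W$ is the sum of $Z$ and the fixed part. Put
\[
\epsilon=n^2L^2-A^2=(nL+A)\cdot W .
\]
This lies in the stated range. Fix an effective divisor $A_0$ with
$A_0-K$ ample. By Kodaira vanishing,
$h^0(A)\leq\chi(A+A_0)=\frac12A^2+O(n)$. This gives the second
inequality.

Define $r\geq1$ by $r^2=n^2L^2/\epsilon$, so that
$r^2A^2=(r^2-1)n^2L^2$. Consider the class
$\xi=nL-rW\equiv rA-(r-1)nL$. By direct computation and the Hodge index
theorem,
\[
\xi^2=2r(r-1)\,nL\cdot W\geq0,\qquad
\xi\cdot nL\geq\bigl(\sqrt{r^2-1}-(r-1)\bigr)n^2L^2\geq0 .
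\]
So $\xi$ is pseudo-effective. If $Z'$ is an effective $\QQ$-divisor
with $Z'\leq(1-\eta)\frac rnW$ for some $\eta>0$, then $L-Z'$ is big.
So $Z'$ is part of an effective $\QQ$-divisor equivalent to $L$, and
$\nu(Z')\leq\mu$. In the limit $\nu(\frac rnW)\leq\mu$. Hence
$\nu(Z)\leq\nu(W)\leq\mu\epsilon/L^2$.
\end{proof}

\begin{notat}
Denote by $\mc{M}$ the stack of semistable sheaves with moduli space
$M(nL,\chi)$, and by $g$ the arithmetic genus of $nL$. The principal
component of $\mc{M}$ has dimension
\[
d_n=\dim|nL|+g-1=n^2L^2+p_g-q .
\]
\end{notat}

By a theorem of Yuan \cite[Thm.~1.2 and proof of Cor.~1.3]{Yu}, the
fiber of $\mc{M}$ over a curve $\sum k_iC_i\in|nL|$ has dimension at
most
\begin{equation}\label{eqn-yuan}
g-1+\sum\binom{k_i}{2}(K\cdot C_i)^+ .
\end{equation}

\begin{lem}\label{lem-comp}
Let $\mc{Z}$ be an irreducible component of $\mc{M}$ other than the
principal one. There is an effective divisor $Z\neq0$ with
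$|nL-Z|\neq\emptyset$ such that
\[
d_n-p_g\ \leq\ \dim\mc{Z}\ \leq\ d_n-\gamma(Z),
\]
where
$\gamma(Z)=h^0(nL)-h^0(nL-Z)-\frac12\nu(Z)-\frac c2L\cdot Z$.
\end{lem}

\begin{proof}
Let $F$ be a general sheaf in $\mc{Z}$, with support $\sum k_iC_i$. The
obstructions to deforming $F$ lie in the kernel of the trace map
$\operatorname{Ext}^2(F,F)\to H^2(\OO_S)$ \cite[\S4.5]{HL}. Let $\rho$
be the rank of this map, which is dual to
$H^0(K)\to\operatorname{Hom}(F,F(K))$. Fixing the determinant imposes
at most $q$ conditions, so
\[
\dim\mc{Z}\geq-\chi(F,F)+\rho-q=d_n-(p_g-\rho).
\]
This gives the first inequality. Suppose that the support is reduced.
For $n\gg0$ no canonical curve contains it, so $\rho=p_g$. By
\eqref{eqn-yuan}, $\mc{Z}$ then dominates $|nL|$, and is the principal
component. Hence $Z=\sum(k_i-1)C_i$ is nonzero.

After an \'etale base change, the components $C_i$ move in families
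over a dense open subset of the image of $\mc{Z}$ in $|nL|$. The
derivative of a local equation $\prod f_i^{k_i}$ is divisible by
$\prod f_i^{k_i-1}$. So this image has dimension at most
$h^0(nL-Z)-1$. Now add \eqref{eqn-yuan}, using
$2\binom k2=(k-1)^2+(k-1)$.
\end{proof}

Since $L\cdot Z\leq nL^2$, Lemma~\ref{lem-index} gives
\begin{equation}\label{eqn-gamma}
\gamma(Z)\geq\frac{\epsilon}{2}\Bigl(1-\frac{\mu}{L^2}\Bigr)-O(n).
\end{equation}

\begin{thm}\label{thm-irred}
If $\mu(L)<L^2$, then for $n\gg0$ the space $M(nL,\chi)$ is irreducible
for all $H$ and $\chi$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-comp}, it suffices to show that $\gamma(Z)>p_g$ for
all $Z$ once $n$ is large. By \eqref{eqn-gamma} and the bound
$\epsilon\geq nL\cdot Z$, there is a constant $c'$ such that
$\gamma(Z)\geq n$ whenever $L\cdot Z\geq c'$. If $L\cdot Z<c'$, then
the last two terms of $\gamma(Z)$ are bounded. But $h^0(nL)-h^0(nL-Z)$
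tends to infinity uniformly in $Z$, because for $n\gg0$ the system
$|nL|$ separates any prescribed number of points.
\end{proof}

\begin{rmk}\label{rmk-ell}
Let $S\to\PP^1$ be an elliptic surface of Picard number two, with a
section $C_0$, fiber class $f$, and $e=\chi(\OO_S)\geq3$. Then
$K=(e-2)f$, so $\nu(Z)\leq(e-2)(Z\cdot f)^2$. An ample class is
$L\equiv xC_0+yf$ with $y>ex>0$. Hence
$\mu(L)\leq(e-2)x^2<ex^2<L^2$. So for every ample $L$ and $n\gg0$, the
whole space $M(nL,\chi)$ is irreducible of Kodaira dimension
$\dim|nL|$.
\end{rmk}

\section{Components of excess dimension}\label{sec-red}

\begin{lem}\label{lem-hecke}
Let $C\subset S$ be an integral curve of arithmetic genus at least one,
and let $\Sigma$ be a finite set of smooth points of $C$. Let $G$ be a
general vector bundle on $C$ of given rank and degree. Let
$G^+\supset G$ be its elementary transform along general lines in the
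fibers over $\Sigma$. Then $G$ and $G^+$ are semistable.
\end{lem}

\begin{proof}
Semistable bundles of every rank and degree exist on smooth curves of
positive genus. Taking a limit in a smoothing of $C$ gives a semistable
torsion-free sheaf on $C$ \cite{Sim}. Since $C$ lies on a smooth
surface, this sheaf deforms to a vector bundle \cite{Rego}. So the
semistable locus is nonempty and open in the irreducible stack of
vector bundles of any given rank and degree. The stack of pairs
$G\subset G^+$ is irreducible, and it surjects both to the stack of all
$G$ and to the stack of all $G^+$.
\end{proof}

\begin{thm}\label{thm-red}
Suppose that $\mu(L)>L^2$, and that $S$ contains no smooth rational
curve of negative self-intersection. Then the stable locus of
$M(nL,\chi)$ has dimension $\frac12(L^2+\mu(L))n^2+o(n^2)$, uniformly
in $H$ and $\chi$. In particular $M(nL,\chi)$ is reducible for $n\gg0$.
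\end{thm}

\begin{proof}
The upper bound follows from Lemma~\ref{lem-comp} and
\eqref{eqn-gamma}, since $\epsilon\leq n^2L^2$.

By the hypothesis and adjunction, an integral curve $C$ with
$K\cdot C\leq0$ is nef, and one with $K\cdot C>0$ has $p_a(C)\geq1$.
Take an effective $\QQ$-divisor equivalent to $L$ on which $\nu$ is
close to $\mu$. Discard its components with $K\cdot C\leq0$, and
multiply by a rational number slightly less than one. We obtain
$Z=\sum t_iC_i$ with $K\cdot C_i>0$, with $L-Z$ ample, and with
$\nu(Z)$ as close to $\mu$ as we wish. It suffices to construct a
family of stable sheaves of dimension $\frac12(L^2+\nu(Z))n^2-O(n)$,
where the implied constant may now depend on $Z$.

Put $k_i=\lfloor nt_i\rfloor$. For $n\gg0$ there is a smooth connected
curve $D\in|nL-\sum k_iC_i|$ which is transverse to $\bigcup C_i$ and
has $D\cdot C_i\geq2$ for all $i$. For a sheaf $F$ of dimension at most
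one, put
\[
\theta(F)=\chi(F)-\frac{\chi}{nL\cdot H}\,c_1(F)\cdot H .
\]
Let $G_i$ be a general vector bundle of rank $k_i$ on $C_i$ with
$-1\leq\theta(G_i)<0$, and let $G$ be an iterated extension of the
$G_i$ in a fixed order. Consider a general extension
\[
0\to G\to F\to G_0\to0 ,
\]
where $G_0$ is a line bundle on $D$ whose degree is chosen so that
$\chi(F)=\chi$. Then $\theta(F)=0$.

The group $\operatorname{Ext}^1(G_0,G)$ is the direct sum of the fibers
of the $G_i$ at the points of $D\cap C_i$. So the extension class
determines a general line in each of these fibers. Let $G^+$ be the
quotient of $F$ by its largest subsheaf supported on $D$. It is an
iterated extension of the corresponding elementary transforms $G_i^+$,
and $\theta(G_i^+)=\theta(G_i)+D\cdot C_i>0$. By
Lemma~\ref{lem-hecke}, $\theta$ is negative on every nonzero subsheaf
of $G$ and positive on every nonzero quotient of $G^+$.

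Let $F'\subset F$ be a nonzero proper subsheaf with pure quotient. If
$F'$ vanishes at the generic point of $D$, then $F'\subset G$.
Otherwise $F/F'$ is a quotient of $G^+$. In both cases $\theta(F')<0$,
so $F$ is stable.

The filtration of $F$ is determined by the supports of its factors.
Between factors with different supports, $\operatorname{Hom}$ and
$\operatorname{Ext}^2$ vanish, and the dimension of
$\operatorname{Ext}^1$ is the intersection number. So, with $D$ fixed,
these sheaves form a stack of dimension
\[
\sum_i k_i^2(p_a(C_i)-1)+\sum_{i<j}k_ik_j\,C_i\cdot C_j
+\sum_i k_i\,C_i\cdot D+p_a(D)-1 .
\]
By adjunction this equals
\[
\tfrac12\Bigl(n^2L^2+\sum k_i^2\,K\cdot C_i+K\cdot D\Bigr)
=\tfrac12\bigl(L^2+\nu(Z)\bigr)n^2+O(n).
\]
This proves the formula for the dimension. Since $\mu>L^2$, for $n\gg0$
this dimension exceeds that of the principal component.
\end{proof}

\end{document}
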